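\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand\R{{\mathbb R}}
\newcommand\s{{\mathbb S}}
\newcommand\vep{\varepsilon}
\newcommand\dd{\,\mathrm{d}}
\newcommand\cC{{\cal C}}
\newcommand\cD{{\cal D}}
\newcommand\cK{{\cal K}}
\newcommand\cT{{\cal T}}
\newcommand\cE{{\cal E}}
\newcommand\cS{{\cal S}}
\newcommand\cA{{\cal A}}

\title{Weighted dual Moser-Onofri inequalities:\\ the optimal range and sharp stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We place the Euclidean Onofri inequality on $\R^n$ and its dual formula in a family with two power weights, $|x|^{p-n}$ on the $p$-th power of the gradient and $|x|^{p\gamma-n}$ on the exponential. The classical case is $p=n$, $\gamma=1$. We show that the duality holds if and only if $p\geq n$ and $(p-1)\gamma^2\leq n-1$. At every point of this range other than the classical one, we classify the critical points and prove a global stability estimate with the optimal exponent. This exponent is $2$ below the threshold $(p-1)\gamma^2=n-1$ and $4$ on it. The main tool is a new isoperimetric inequality at the threshold, with a quartic remainder.
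\end{abstract}

\section{Introduction}

After a stereographic projection, Onofri's sharp version \cite{On} of Moser's inequality \cite{Mo} on $\s^2$ takes the form
\[
\log\int_{\R^2}e^u\dd\mu_2\leq\frac1{16\pi}\int_{\R^2}|\nabla u|^2\dd x+\int_{\R^2}u\dd\mu_2,\qquad \dd\mu_2=\frac{\dd x}{\pi(1+|x|^2)^2}.
\]
Del Pino and Dolbeault \cite{DD} found a counterpart on $\R^n$. Agueh, Boroushaki and Ghoussoub \cite{ABG} obtained it from a duality, on balls, between an Onofri functional and a renormalized fast diffusion free energy. In these results the gradient carries the exponent $n$. Here we let the exponent vary, and we determine when the duality persists and how stable it is.

Fix $n\geq2$, $p>1$ and $\gamma>0$. Let $q=\frac p{p-1}$, let $\omega_n$ be the area of $\s^{n-1}$, and set
\[
V(x)=-p\log(1+|x|^{\gamma q}),\qquad \dd\nu=\frac{p\gamma}{\omega_n}|x|^{p\gamma-n}\dd x,\qquad \dd\mu=e^V\dd\nu .
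\]
Then $\mu$ is a probability measure. With $\beta=p(pq\gamma)^{p-1}\omega_n$ and
\[
H_p(u)=|\nabla u+\nabla V|^p-|\nabla V|^p-p|\nabla V|^{p-2}\nabla V\cdot\nabla u\geq0,
\]
the Onofri functional and the free energy are
\[
I(u)=\frac1\beta\int_{\R^n}H_p(u)|x|^{p-n}\dd x+\int_{\R^n}u\dd\mu,\qquad
J_R(\rho)=\int_{B_R}\big(q\rho^{1/q}-|x|^{\gamma q}\rho\big)\dd\nu .
\]
Let $X$ be the set of $u\in W^{1,p}_{loc}(\R^n\setminus\{0\})\cap L^1(\mu)$ with $I(u)<\infty$, and let
\[
X_R=\Big\{u\in X;\ u=0\hbox{ outside }B_R,\ \int_{B_R}e^u\dd\mu=\mu(B_R)\Big\},\quad
Y_R=\Big\{\rho\geq0;\ \int_{B_R}\rho\dd\nu=\mu(B_R)\Big\}.
\]
We study the duality formula
\begin{equation}\label{dual}
\sup\{J_R(\rho)-J_R(e^V);\ \rho\in Y_R\}=0=\inf\{I(u);\ u\in X_R\}
\end{equation}
and the corresponding inequality
\begin{equation}\label{onofri}
\cD(u):=I(u)-\log\int_{\R^n}e^u\dd\mu\geq0\qquad\hbox{for all }u\in X.
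\end{equation}

For $(p,\gamma)=(n,1)$, formula (\ref{dual}) is the main theorem of \cite{ABG}, and (\ref{onofri}) was extended to the whole space $X$ in \cite{BCM}. For $p=n$ and $\gamma<1$, inequality (\ref{onofri}) is due to Dolbeault, Esteban and Tarantello \cite{DET} in the plane and to Lam and Lu \cite{LL} in general. Borgia, Cingolani, Fi\~nana and Mancini \cite{BCFM} extended it to $X$ and found its critical points, using the classification of \cite{CEL}. Stability at $(p,\gamma)=(n,1)$ was proved by Carlen \cite{Ca} for $n=2$ and by Chen and Deng \cite{CD} for $n\geq3$.

We prove that (\ref{dual}) holds for every $R$, and that (\ref{onofri}) holds, if and only if
\begin{equation}\label{range}
p\geq n\qquad\hbox{and}\qquad\gamma\leq\gamma_*:=\sqrt{\frac{n-1}{p-1}}.
\end{equation}
Unless $(p,\gamma)=(n,1)$, the only critical points of $\cD$ in this range are the functions $V_\lambda-V+{\rm const}$, where $V_\lambda(x)=V(\lambda x)$. We measure the distance to them by
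\[
d(u)^2=\inf_{\lambda>0}\int_{\R^n}\big|Z(\nabla u+\nabla V)-Z(\nabla V_\lambda)\big|^2|x|^{p-n}\dd x,\qquad Z(A)=|A|^{\frac{p-2}2}A,
\]
and strengthen (\ref{onofri}) to
\begin{equation}\label{stab}
\cD(u)\geq c\,(\gamma_*-\gamma)\,d(u)^2\quad\hbox{if }p\geq n,\qquad
\cD(u)\geq c\min\{d(u)^2,d(u)^4\}\quad\hbox{if }p>n.
\end{equation}
The constant $c$ stays positive as $\gamma\uparrow\gamma_*$. The powers $2$ and $4$ and the factor $\gamma_*-\gamma$ are optimal. A quartic degeneracy of this kind was found by Frank and Peteranderl \cite{FP} for the $L^2$ Caffarelli-Kohn-Nirenberg inequality.

Behind (\ref{range}) lies the isoperimetric problem with two power weights. Alvino, Brock, Chiacchio, Mercaldo and Posteraro \cite{ABCMP} conjectured that centred balls solve it up to their threshold of linear stability. This was proved by McGillivray \cite{McG} for $n=2$ and recently by Fan, Li and Zhang \cite{FLZ} for $n\geq3$. Their theorems would suffice for (\ref{onofri}), but (\ref{stab}) needs more. We show that at the threshold the isoperimetric deficit controls the fourth power of the deviation of the normal from the radial direction. This is a degenerate analogue of the inequality of Fusco and Julin \cite{FJ}. Our proof does not rely on \cite{McG,FLZ}, but we claim no priority for the inequality without remainder.

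To our knowledge, the results for $p>n$ and the stability estimate for $p=n$, $\gamma<1$ are new. They have two limitations. The constant in the second estimate of (\ref{stab}) comes from a compactness argument and is not explicit. Also, (\ref{stab}) adds nothing to (\ref{onofri}) at the single point $(n,1)$, where translations produce further extremals and \cite{Ca,CD} apply.

Section \ref{sec1} contains an exact formula for the deficit, based on one-dimensional mass transport. Section \ref{sec2} proves the isoperimetric inequality. The duality and the classification of critical points occupy section \ref{sec3}, and stability is treated in section \ref{sec4}.

\section{Preliminaries}\label{sec1}

We use the variables $t=\gamma\log|x|$ and $\theta=x/|x|$ on the cylinder $\cC=\R\times\s^{n-1}$. Integrals over $\cC$ are taken against $\dd t\dd\sigma$ unless another measure is shown, where $\sigma$ is the uniform probability on the sphere. We write $Du=(u_t,\nabla_\theta u)$ and
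\[
|\zeta|_\gamma^2=\zeta_t^2+\gamma^{-2}|\zeta_\theta|^2,
\]
dropping the index when $\gamma$ is fixed. Constants $c,C$, and those implied by $\asymp$, depend only on $n$, $p$ and a compact subinterval of $(0,\infty)$ containing $\gamma$. Set
\[
y_0=\frac{e^{qt}}{1+e^{qt}},\qquad m_0=y_0^{p-1},\qquad G(m)=p(m-m^q),\qquad\kappa=\frac1{p(pq)^{p-1}}.
\]
Then $\dd\nu=pe^{pt}\dd t\dd\sigma$, $V'=-pq\,y_0$, $m_0'=G(m_0)$ and $\dd\mu=m_0'\dd t\dd\sigma$. Throughout, $w$ stands for $u+V$. The change of variables gives
\begin{equation}\label{Icyl}
I(u)=\int_\cC\Gamma(Dw,m_0)+\int_\cC u\dd\mu,\qquad\Gamma(\zeta,m):=\kappa|\zeta|_\gamma^p+m\zeta_t+pm^q .
\end{equation}
Thus $\gamma$ now enters only through the norm. Note that $\Gamma(\cdot,m)$ is $\kappa$ times the first order Taylor remainder of $|\cdot|^p$ at $\zeta_m=(-pq\,m^{q-1},0)$. For $p\geq2$, which we assume in the rest of this section, the standard estimates for this remainder read
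\begin{equation}\label{breg}
\Gamma(\zeta,m)\asymp|\zeta-\zeta_m|^2(|\zeta|+m^{q-1})^{p-2}\asymp|Z(\zeta)-Z(\zeta_m)|^2 .
\end{equation}

\begin{lem}\label{dense}
For each $u\in X$ there are $u_i\in C_c^\infty(\cC)$ with $d(u_i)\to d(u)$ and $\limsup\cD(u_i)\leq\cD(u)$.
\end{lem}

\begin{proof}
By (\ref{breg}), $X$ is the space defined by the norm $\|u\|_{L^1(\mu)}+\|Du\|_p+\|y_0^{(p-2)/2}Du\|_2$. The truncations of $u$ converge to $u$ in this norm. If $u$ is bounded and $\chi\in C_c^\infty(\R)$ equals $1$ near $0$, then so do the functions $\chi(t/L)u$ as $L\to\infty$, since $\int|\frac{\dd}{\dd t}\chi(t/L)|^r\dd t=O(L^{1-r})$ for $r=2,p$. Mollifying, we find $u_i\in C_c^\infty(\cC)$ converging to $u$ in norm and a.e. By (\ref{breg}), $I(u_i)\to I(u)$ and $\|Z(Dw_i)-Z(Dw)\|_2\to0$. Fatou's lemma handles the exponential term.
\end{proof}

Let now $u\in X$ be bounded, with $\int e^u\dd\mu=1$. Define
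\[
\bar w(t)=\int w\dd\sigma,\quad v=w-\bar w,\quad g(t)=\log\int e^v\dd\sigma\geq0,\quad m(t)=\int_{(-\infty,t)\times\s^{n-1}}e^w\dd\nu ,
\]
and $j=m'/G(m)$. Since $u$ is bounded, the ratios $m'/m_0'$, $m/m_0$, $(1-m)/(1-m_0)$ and $j$ lie between two positive numbers. Consider the nonnegative quantities
\[
\cK=\int_\cC\Gamma(Dw,m),\qquad\cT=\int_\R(j\log j-j+1)G(m)\dd t,\qquad\cE=\int_\R g\,m'\dd t .
\]

\begin{lem}\label{identity}
For such $u$,
\begin{equation}\label{id}
\cD(u)=\cK+\cT-\cE\qquad\hbox{and}\qquad d(u)^2\leq C(\cK+\cT).
\end{equation}
In particular, $\cD(u)\geq0$ for every bounded radial $u\in X$.
\end{lem}

\begin{proof}
The difference $m-m_0$ decays exponentially at both ends. Hence (\ref{Icyl}) and an integration by parts give
\begin{align*}
\cD(u)-\cK&=\int_\R\big[(m_0-m)\bar w'+p(m_0^q-m^q)+(\bar w-V)m_0'\big]\dd t\\
&=\int_\R\big[\bar w\,m'-Vm_0'+p(m_0^q-m^q)\big]\dd t .
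\end{align*}
Insert $\bar w=\log(m'/p)-pt-g$ and $V=\log(m_0'/p)-pt$, and use $\int t(m'-m_0')=-\int(m-m_0)$. We get
\[
\cD(u)-\cK+\cE=\int_\R\big[m'\log m'-m_0'\log m_0'+G(m)-G(m_0)\big]\dd t .
\]
This equals $\cT$, because $\int G(m_0)=1=\int m'$ and $\int m_0'\log m_0'=\int_0^1\log G=\int m'\log G(m)$.

For the second claim, let $\ell=m^{-1}\circ m_0$ be the monotone map transporting $m_0'$ onto $m'$. It is Lipschitz, with $\ell'=1/(j\circ\ell)$. Put $T=\ell(0)$, $\psi(s)=\ell(s)-s-T$ and $N(r)=|r|-\log(1+|r|)$. Then
\[
\cT=\int_\R(\ell'-1-\log\ell')m_0'\dd s\geq\int_\R N(\psi')m_0'\dd s .
\]
We use a Hardy inequality in the manner of \cite{BH}. Since $\psi(0)=0$, $1-m_0\leq Cm_0'$ on $[0,\infty)$ and $m_0\leq Cm_0'$ on $(-\infty,0]$, integration by parts yields
\[
\int N(\psi)m_0'\leq C\int N'(|\psi|)|\psi'|m_0' .
\]
For $r,z\geq0$ and $0<\delta<1$ we have $N'(r)z\leq2\delta N(r)+2N(z)/\delta$, as one sees by separating the cases $z\leq\delta r$ and $z>\delta r$. Taking $\delta$ small gives $\int N(\psi)m_0'\leq C\cT$.

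By homogeneity, $(a^{q/2}-b^{q/2})^2\leq C\int_b^a(z^{q-1}-b^{q-1})\dd z$ for $a,b\geq0$. We apply this with $a=m(t)$ and $b=m_0(t-T)$, substitute $z=m_0(s)$, and use Fubini's theorem. Since $|y_0(s+r)-y_0(s)|\leq C\min\{|r|,1\}$,
\[
\int_\R\big(m(t)^{q/2}-m_0(t-T)^{q/2}\big)^2\dd t\leq C\int_\R m_0'(s)\Big|\int_0^{\psi(s)}|y_0(s+r)-y_0(s)|\dd r\Big|\dd s\leq C\cT .
\]
The left side is a constant multiple of $\|Z(\zeta_m)-Z(DV_\lambda)\|_2^2$ with $\lambda=e^{-T/\gamma}$. Also $\|Z(Dw)-Z(\zeta_m)\|_2^2\leq C\cK$ by (\ref{breg}). The triangle inequality concludes the proof.
\end{proof}

\section{A weighted isoperimetric inequality with a quartic remainder}\label{sec2}

In this section $p>n$ and $k=n-1$. For $E\subset\cC$ of locally finite perimeter with $\nu(E)<\infty$, let
\[
P_\gamma(E)=\int e^{(p-1)t}|D1_E|_\gamma,\qquad W(E)=(p-1)\int_Ee^{(p-1)t}.
\]
In the variable $x$, with $a=(p-1)\gamma$,
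\[
\omega_nP_\gamma(E)=\int_{\partial^*E}|x|^{a-k}\dd{\cal H}^k,\qquad\omega_nW(E)=a\int_E|x|^{a-n}\dd x .
\]
The sets $\{t<T\}$ are the centred balls, and they satisfy $P_\gamma=W=\nu^{1/q}$. For $0\leq\vep\leq\frac14$, put
\[
\gamma_\vep=\sqrt{1-\vep}\,\gamma_*,\qquad\Phi_\vep(\zeta)=(1-\vep)|\zeta|_{\gamma_\vep}-\vep\zeta_t,\qquad P^\vep=(1-\vep)P_{\gamma_\vep}+\vep W .
\]
When $P^\vep(E)$ is finite, an integration by parts in $t$ shows that it equals $\int e^{(p-1)t}\Phi_\vep(D1_E)$. If $|\zeta|_{\gamma_*}=1$ and $\eta=-\zeta_t$, then $(1-\vep)^2|\zeta|_{\gamma_\vep}^2=(1-\vep\eta)^2-\vep(1-\eta)^2$. Therefore
\begin{equation}\label{gap}
1-2\vep\leq\Phi_\vep(\zeta)\leq1-\frac\vep3(1-\eta)^2 .
\end{equation}

\begin{thm}{\bf (Isoperimetry at the threshold)}\label{iso}
Let $p>n\geq2$. There is $\vep_0=\vep_0(n,p)>0$ such that
\begin{equation}\label{isoineq}
P^\vep(E)\geq\nu(E)^{1/q}\qquad\hbox{whenever }0\leq\vep\leq\vep_0\hbox{ and }\nu(E)<\infty .
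\end{equation}
\end{thm}

We shall use two known facts about sets in $\R^n\setminus\{0\}$.
\begin{enumerate}
\item[(F1)] Replacing each section $E\cap\partial B_r$ by the cap of equal area centred on the positive $x_1$-axis does not increase any perimeter with a radial weight \cite{MP,CPS}.
\item[(F2)] Suppose that, locally and for small $r$, the Euclidean perimeter satisfies $P(E;B_r(x))\leq P(F;B_r(x))+Cr^n$ whenever $E\triangle F\Subset B_r(x)$. Then $\partial E$ is a $C^1$ hypersurface with H\"older continuous normal, outside a closed set of dimension at most $n-8$. Blow-ups of $E$ are area minimizing cones, and a point with a flat blow-up is regular. If such sets, with uniform constants, converge in $L^1_{loc}$ to a smooth set, then their boundaries converge locally in $C^1$. See \cite{Ta} and \cite[Part III]{Ma}.
\end{enumerate}
The reduction to a generating curve follows \cite{MP,Ch}, and Step 4 below is a selection argument in the spirit of \cite{CL}. Step 3 recovers the theorems of \cite{McG,FLZ} at the threshold.

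\begin{proof}
{\bf Step 1: minimizers.} Let $i_\vep=\inf\{P^\vep(E);\ \nu(E)=1\}$. Then $i_\vep\leq i_0\leq1$, and translation in $t$ gives $P^\vep\geq i_\vep\nu^{1/q}$.

Suppose that $\nu(E)=1$ and $P^\vep(E)\leq2$, so that $P_{\gamma_*}(E)\leq4$ by (\ref{gap}). For $l\geq0$, the set $E$ fills at most half of the slab $Q_l=(l,l+1)\times\s^{n-1}$. The relative isoperimetric inequality in $Q_l$ then gives
\[
\nu(E\cap Q_l)\leq Ce^{pl}\big(e^{-(p-1)l}\big)^{\frac n{n-1}}=Ce^{-\frac{p-n}{n-1}l}.
\]
Hence neither $\nu$ nor $W$ can lose mass at $t=+\infty$, and the weights prevent any loss at $t=-\infty$. By compactness in $BV$ and lower semicontinuity, $i_\vep$ is attained, and so $i_\vep>0$. By (F1), we may and do take minimizers whose sections are caps. The same bounds and (\ref{gap}) show that, as $\vep\to0$, such minimizers subconverge in $L^1(\nu)$ to such a minimizer for $\vep=0$.

A minimizer also minimizes $P^\vep-i_\vep\nu^{1/q}$ without constraint. The weights are smooth and positive, so in the variable $x=e^{t/\gamma_\vep}\theta$ it satisfies the hypothesis of (F2), uniformly in $\vep$. The regular part of its boundary is smooth by elliptic regularity.

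\smallskip
{\bf Step 2: the generating curve.} Write $\gamma=\gamma_\vep$, $a=(p-1)\gamma$ and $\tau=\log|x|$, and let $\alpha\in[0,\pi]$ be the polar angle. We work in the product metric $\dd\tau^2+\dd\theta^2$. Consider a smooth component of the boundary of a minimizer that leaves the axis at $\alpha=0$ with outer normal $\partial_\tau$. Parametrize its generating curve by arc length $s$, for as long as $0<\alpha<\pi$. The outer normal is $\xi\partial_\alpha+\eta\partial_\tau$, where $\xi=\sin\phi$, $\eta=\cos\phi$ and $\phi(0)=0$. Since the sections are caps, $0\leq\phi\leq\pi$. The Euler-Lagrange equation reads
\begin{equation}\label{ode}
\dot\alpha=\eta,\qquad\dot\tau=-\xi,\qquad\dot\phi+(k-1)\xi\cot\alpha+a\eta+c_\vep=\Lambda ,
\end{equation}
where $c_\vep=a\vep/(1-\vep)$ and $\Lambda$ is a positive multiple of $e^{\gamma\tau}$. Note that $(a+c_\vep)\gamma=k$ and $K:=a-k\gamma=(p-n)\gamma>0$. Let
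\[
U=\dot\phi-\xi\cot\alpha=\Lambda-a\eta-c_\vep-k\xi\cot\alpha .
\]
This function is bounded near the points where the surface meets the axis. Differentiate the last expression using $\dot\Lambda=-\gamma\xi\Lambda$, and then express $\dot\phi$ and $\Lambda$ through $U$. The result is
\begin{equation}\label{Udot}
\dot U=\big[(a-\gamma)\xi-k\eta\cot\alpha\big]U+K\xi^2\cot\alpha-c_\vep\gamma\,\xi(1-\eta).
\end{equation}
The function $h(\phi)=(\sin\phi)^{-k}\int_0^\phi\sin^{k+1}r\dd r$ solves $\xi h'+k\eta h=\xi^2$. For $\phi\leq\pi/2$, set $Y=(U-Kh(\phi))\sin^k\alpha$. All terms containing $\cot\alpha$ cancel in $\dot Y$, and
\begin{equation}\label{Ydot}
\dot Y=b(\phi)Y+f(\phi)\sin^k\alpha,\qquad Y(0)=0,
\end{equation}
where
\[
b=(a-\gamma)\xi-Kh'=(k-1)\gamma\xi+\frac{kK\eta h}\xi\geq0,\qquad f=Khb-c_\vep\gamma\,\xi(1-\eta).
\]
If $\vep=0$, then $f\geq0$ on $[0,\frac\pi2]$ and $f>0$ on $(0,\frac\pi2)$. If $\vep$ is small, then $f(0)=0$ and $f>0$ on $(0,\frac\pi4]$, because $hb\geq c\phi^3$ and $\xi(1-\eta)\leq\phi^3$ there.

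As long as $\phi$ stays in the relevant closed interval, (\ref{Ydot}) shows that $Y$ is nonnegative and nondecreasing, and positive once $\phi$ has left $0$. On the other hand, $Y\to0$ if the curve returns to the axis. We conclude:
\begin{quote}
$(*)$ If the curve returns to the axis, and either $\vep=0$ and $\phi\leq\pi/2$ throughout, or $\vep$ is small and $\phi\leq\pi/4$ throughout, then $\phi\equiv0$.
\end{quote}

{\bf Step 3: the case $\vep=0$.} Let $E$ be a minimizer. We first check that $\partial E$ is smooth, which is automatic for $n<8$. A singular point off the axis would have an orbit of dimension $n-2$, contrary to (F2). A blow-up at a point of the axis is a rotation invariant minimizing cone, and it is smooth off the axis for the same reason. Its boundary is then a union of circular cones with zero mean curvature, hence a hyperplane. So there are no singular points.

Next, $E$ is bounded above in $t$. Indeed, let $z(T)=\nu(E\cap\{t>T\})$. Cutting $E$ along $\{t=T\}$ gives, for a.e.\ $T$,
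\[
i_0\big(z^{1/q}+(1-z)^{1/q}\big)\leq i_0-\tfrac2pe^{-T}z'.
\]
Thus $-z'\geq cz^{1/q}$ for large $T$, and $z$ eventually vanishes. We follow the generating curve from the highest point of $\partial E$ on the half-axis $\alpha=0$.

{\em The angle $\phi$ never exceeds $\pi/2$.} Otherwise, at the first time when $\phi=\pi/2$ we have $Y>0$, and hence $U>0$. In the region $\phi\geq\pi/2$, equations (\ref{ode}) and (\ref{Udot}) show the following.
\begin{itemize}
\item Where $\alpha\geq\pi/2$, both $U$ and $\dot\phi$ are at least $\Lambda>0$.
\item Where $\alpha\leq\pi/2$, we have $\dot\phi\geq U$, and $e^{(a-\gamma)\tau}U\sin^k\alpha$ is nondecreasing.
\end{itemize}
So $\phi$ increases while $U>0$, and $U$ cannot have a first zero. Therefore $\phi$ keeps increasing, and $\alpha$ decreases to $0$ in finite time. At that end $e^{(a-\gamma)\tau}U\sin^k\alpha$ tends to $0$, although it is positive and nondecreasing. This is a contradiction.

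{\em The curve has finite length.} Otherwise $\phi\not\equiv0$, so that $U\geq Y\geq Y_1>0$ for large $s$. By (\ref{ode}),
\[
k\dot\phi+a\dot\alpha=(k-1)U+\Lambda\geq(k-1)Y_1,
\]
which is impossible for $k\geq2$ since $\phi$ and $\alpha$ are bounded.

If $k=1$, then $\tau\to-\infty$ because the perimeter is locally finite. Moreover $e^{a\tau}(\eta-\frac\Lambda{a+\gamma})$ is constant by (\ref{ode}), hence zero. It follows that $\dot\phi=\gamma\dot\alpha$. The curve determines every section of $E$, so up to a translation $E=\{e^t<\cos\gamma\alpha,\ \gamma\alpha<\pi/2\}$. With $z=p-1=\gamma^{-2}>1$, we compute
\[
\frac{P^0(E)^p}{\nu(E)^{p-1}}=\Psi(z):=\frac{\sqrt z}\pi\Big(1+\frac1z\Big)^z\int_0^{\pi/2}\cos^{z-1}r\dd r .
\]
We have $\Psi(1)=1$. The integral formula for the digamma function gives
\[
(\log\Psi)'(z)=\int_0^\infty e^{-zr}\chi(r)\dd r,\qquad\chi(r)=\frac12-\frac1{1+e^{-r}}+\frac{1-e^{-r}}r-e^{-r},
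\]
and this integral vanishes at $z=1$. Furthermore,
\[
2re^r(1+e^r)\chi(r)=(2-r)e^{2r}-re^r-2r-2=r^2+\frac{r^3}6-\sum_{l\geq4}\frac{(l-4)2^{l-1}+l}{l!}\,r^l .
\]
So $\chi$ changes sign exactly once, from positive to negative, at some $r_0$. For $z>1$ we deduce
\[
(\log\Psi)'(z)=\int_0^\infty e^{-r}\chi(r)\big(e^{-(z-1)r}-e^{-(z-1)r_0}\big)\dd r>0 .
\]
Thus $\Psi(z)>1$, contradicting $i_0\leq1$.

By $(*)$, the component we followed is a full section $\{t=T\}$, and $E\subset\{t<T\}$. Hence $P^0(E)\geq e^{(p-1)T}\geq\nu(E)^{1/q}$. Therefore $i_0=1$ and $E=\{t<0\}$.

\smallskip
{\bf Step 4: small $\vep$.} Suppose that $i_\vep<1$ along a sequence $\vep\to0$. By Steps 1 and 3, the minimizers $E_\vep$ converge to $\{t<0\}$. By (F2), for small $\vep$ the set $\partial E_\vep\cap\{|t|<1\}$ is a smooth graph over the sphere on which $\phi\leq\pi/4$. By $(*)$, it is a section $\{t=T\}$. Let $E'=E_\vep\cap\{t>T\}$. Since $\Phi_\vep\geq0$ and $i_\vep<1$,
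\[
i_\vep=P^\vep(E_\vep)\geq e^{(p-1)T}+i_\vep\nu(E')^{1/q}>i_\vep\big(e^{pT}+\nu(E')\big)^{1/q}\geq i_\vep .
\]
This contradiction proves (\ref{isoineq}).
\end{proof}

Combining (\ref{isoineq}) with (\ref{gap}) and returning to the variable $x$, we obtain the following.

\begin{coro}
Let $p>n$ and $\gamma=\gamma_*$. Let $E$ have outer normal ${\bf n}$ and finite weighted perimeter, and let $B$ be the centred ball with $\nu(B)=\nu(E)<\infty$. Then
\[
\int_{\partial^*E}|x|^{a-k}\dd{\cal H}^k-\int_{\partial B}|x|^{a-k}\dd{\cal H}^k\geq\frac{\vep_0}{12}\int_{\partial^*E}\Big|{\bf n}-\frac x{|x|}\Big|^4|x|^{a-k}\dd{\cal H}^k .
\]
\end{coro}

\section{Weighted Euclidean Onofri inequality: a duality formula}\label{sec3}

Assume (\ref{range}) for the moment. Let $\Phi=\Phi_{\vep_0}$ if $p>n$, and $\Phi=|\cdot|_1$ if $p=n$. Theorem \ref{iso}, or the classical isoperimetric inequality when $p=n$, gives
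\begin{equation}\label{isoPhi}
\int e^{(p-1)t}\Phi(D1_E)\geq\nu(E)^{1/q}.
\end{equation}
We split $|\zeta|_\gamma^p-\Phi^p$ as $(|\zeta|_\gamma^p-|\zeta|_{\gamma_*}^p)+(|\zeta|_{\gamma_*}^p-\Phi^p)$. By (\ref{gap}) and $1-\eta\geq\frac12(1-\eta^2)$,
\begin{equation}\label{point}
|\zeta|_\gamma^p-\Phi(\zeta)^p\geq c\,(\gamma_*-\gamma)|\zeta|^{p-2}|\zeta_\theta|^2+c\,1_{\{p>n\}}|\zeta|^{p-4}|\zeta_\theta|^4 .
\end{equation}

Let $u\in X$ satisfy $\int e^u\dd\mu<\infty$. Then each set $\{w>s\}$ has finite $\nu$-measure, and $Dw$ is in $L^p$ on it. Denote by $w^*(t)$ the nonincreasing function that is $\nu$-equimeasurable with $w$. The first part of the next lemma is the classical P\'olya-Szeg\H o argument.

\begin{lem}\label{ps}
Under (\ref{range}), $w^*$ is locally absolutely continuous, and for $t_1<t_2$,
\begin{equation}\label{polya}
\int_{t_1}^{t_2}|{w^*}'|^p\dd t\leq\int_{\{w^*(t_2)<w<w^*(t_1)\}}\Phi(Dw)^p .
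\end{equation}
Moreover, for $u\in C_c^\infty(\cC)$,
\begin{equation}\label{rem}
\cD(u)\geq\kappa\int_\cC\big(|Dw|_\gamma^p-\Phi(Dw)^p\big).
\end{equation}
\end{lem}

\begin{proof}
Let $s_i=w^*(t_i)$ and $\Omega=\{s_2<w<s_1\}$. Then $\nu(\Omega)\leq e^{pt_2}-e^{pt_1}$, and $\nu(w>s)\geq e^{pt_1}$ for $s<s_1$. By the coarea formula, (\ref{isoPhi}) and H\"older's inequality,
\[
(s_1-s_2)e^{(p-1)t_1}\leq\int_\Omega e^{(p-1)t}\Phi(Dw)\leq\Big(\int_\Omega\Phi(Dw)^p\Big)^{1/p}\big(e^{pt_2}(t_2-t_1)\big)^{1/q}.
\]
That is,
\[
\frac{(s_1-s_2)^p}{(t_2-t_1)^{p-1}}\leq e^{p(p-1)(t_2-t_1)}\int_\Omega\Phi(Dw)^p .
\]
Summing over finer and finer partitions gives the absolute continuity and (\ref{polya}).

Now let $u\in C_c^\infty(\cC)$ and $u^*=w^*-V$. Then $|u^*|\leq\sup|u|$. For large $T$ we have $u=u^*=0$ on $\{t\geq T\}$ and $\{w>V(T)\}=\{t<T\}$. So $u^*\in X$ by (\ref{polya}). Since $\Gamma(Dw,m_0)=\kappa(|Dw|^p-|V'|^p)+m_0u_t$, an integration by parts gives
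\[
I(u)=\kappa\int_{\{t<T\}}\big(|Dw|^p-|V'|^p\big),
\]
and likewise for $u^*$. The exponential integrals of $u$ and $u^*$ agree. Hence (\ref{polya}) bounds $\cD(u)-\cD(u^*)$ from below by the right side of (\ref{rem}). Finally, $\cD(u^*)\geq0$ by Lemma \ref{identity}.
\end{proof}

The threshold is detected by the following perturbation.

\begin{lem}\label{test}
Let $p\geq2$, $\gamma>0$, $f=y_0^{1/p}(1-y_0)^{1/q}$ and $\varphi=f(t)\theta_1$. As $s\to0$, we have $d(s\varphi)\asymp|s|$ and
\[
\cD(s\varphi)=\frac{s^2}{2npq}\Big(\frac{n-1}{\gamma^2}-(p-1)\Big)\int_\R y_0^{p-2}f^2\dd t+O(s^4).
\]
\end{lem}

\begin{proof}
The function $\varphi$ is bounded and $|D\varphi|\leq Cf$, so $\varphi\in X$. Since $\varphi$ is odd in $\theta$, we may replace $\Gamma(DV+sD\varphi,m_0)$ by its even part in $s$. This differs from its quadratic Taylor term by at most
\[
C\big(s^4y_0^{p-4}f^4+1_{\{p>4\}}|s|^pf^p\big),
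\]
and by zero if $p=2$. The error is integrable, because $p-4+4/p>0$ for $p>2$. Expanding the logarithm as well, we obtain
\[
\cD(s\varphi)=\frac{s^2}{2n}\int_\R\Big[\frac{y_0^{p-2}}{pq}\Big((p-1)f'^2+\frac{n-1}{\gamma^2}f^2\Big)-G(m_0)f^2\Big]\dd t+O(s^4).
\]
From $y_0'=qy_0(1-y_0)$ and $f'=q(\frac1p-y_0)f$ one checks that
\[
-(y_0^{p-2}f')'+y_0^{p-2}f=q^2G(m_0)f .
\]
Testing this equation with $f$ gives the stated expansion.

The bound $d(s\varphi)\leq C|s|$ follows from (\ref{breg}) with $\lambda=1$. For the reverse bound, $Z(DV_\lambda)$ has no angular component, while that of $Z(DV+sD\varphi)$ has $L^2$ norm at least $c|s|$ on $\{|t|<1\}$.
\end{proof}

\begin{thm}{\bf (Duality for the weighted Euclidean Onofri inequality)}\label{main}
Let $n\geq2$, $p>1$ and $\gamma>0$. The following are equivalent:
\begin{enumerate}
\item[(i)] the duality formula (\ref{dual}) holds for every $R>0$;
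\item[(ii)] the Onofri inequality (\ref{onofri}) holds;
\item[(iii)] $p\geq n$ and $(p-1)\gamma^2\leq n-1$.
\end{enumerate}
In that case the two sides of (\ref{dual}) are attained at $\rho=e^V$ and $u=0$.
\end{thm}

\begin{proof}
That (iii) implies (ii) follows from (\ref{rem}), (\ref{point}) and Lemma \ref{dense}.

The concave function $\rho\mapsto q\rho^{1/q}-(1+|x|^{\gamma q})\rho$ is maximal at $\rho=e^{V(x)}$. So the supremum in (\ref{dual}) is always $0$. On $X_R$ we have $I=\cD$, and $I(0)=0$. Hence (ii) implies (i).

Suppose now that (iii) fails. We claim that $\cD(u)<0$ for some $u\in C_c^\infty(\cC)$. If $p\geq n$ and $\gamma>\gamma_*$, this follows from Lemmas \ref{test} and \ref{dense}. If $p<n$, take $u=r^{-\delta}\chi((x-e_1)/r)$, where $\chi\geq0$ is a bump function and $0<\delta<(n-p)/p$. As $r\to0$, we have $I(u)\to0$ and $\int e^u\dd\mu\to\infty$.

To meet the constraint in $X_R$, let $\chi$ now be a smooth cutoff equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For large $L$, the intermediate value theorem gives numbers $c_L\to\log\int e^u\dd\mu$ such that $u_L=u-c_L\chi(t/L)$ satisfies $\int e^{u_L}\dd\mu=1$. On $\{L<t<2L\}$ we have $|V'|\asymp1$ and $|Du_L|=O(L^{-1})$, so $\Gamma(Du_L+DV,m_0)=O(L^{-2})$ there. Therefore $I(u_L)\to\cD(u)<0$. Since $u_L\in X_R$ for large $R$, statement (i) fails.
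\end{proof}

Call $u\in X$ a critical point if $\frac{\dd}{\dd s}\cD(u+s\varphi)$ vanishes at $s=0$ for every bounded $\varphi\in X$. If $\int e^u\dd\mu=1$, then $w$ solves the weighted Liouville equation
\[
-{\rm div}\big(|x|^{p-n}|\nabla w|^{p-2}\nabla w\big)=p\gamma(pq\gamma)^{p-1}|x|^{p\gamma-n}e^w .
\]
The next proof follows the isoperimetric approach to such equations of Chanillo and Kiessling \cite{CK}.

\begin{thm}{\bf (Critical points)}
Assume (\ref{range}) and $(p,\gamma)\neq(n,1)$. The critical points of $\cD$ are exactly the functions $V_\lambda-V+{\rm const}$. They are also the functions for which equality holds in (\ref{onofri}).
\end{thm}

\begin{proof}
For these functions, once normalized, $\cK=\cT=\cE=0$. So they are minimizers.

Conversely, let $u$ be a critical point with $\int e^u\dd\mu=1$. For $s_2<s_1$, take $\varphi=\min\{(w-s_2)_+,s_1-s_2\}$. Its support meets $\{t>0\}$ in a set of finite measure, so $\varphi\in X$ and $\int m_0\varphi_t=-\int\varphi\dd\mu$. Criticality then reads
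\[
\kappa p\int_{\{s_2<w<s_1\}}|Dw|^p=\int_{s_2}^{s_1}\Big(\int_{\{w>s\}}e^w\dd\nu\Big)\dd s .
\]
Let $M(t)=\int_{-\infty}^tpe^{pr+w^*(r)}\dd r$ and $s_i=w^*(t_i)$. Together with (\ref{polya}), we obtain
\begin{equation}\label{chain}
\int_{t_1}^{t_2}|{w^*}'|^p\leq\int_{\{s_2<w<s_1\}}\Phi(Dw)^p\leq\int_{\{s_2<w<s_1\}}|Dw|^p\leq(pq)^{p-1}\int_{t_1}^{t_2}M|{w^*}'| .
\end{equation}
Hence $-{w^*}'\leq pqM^{q-1}$ a.e., and $M''=(p+{w^*}')M'\geq G'(M)M'$. Thus $M'-G(M)$ is nondecreasing. It tends to $0$ along sequences going to $\pm\infty$, so it vanishes identically.

It follows that equality holds throughout (\ref{chain}), and (\ref{point}) gives $\nabla_\theta w=0$. The equation becomes $(\kappa p|w'|^{p-2}w')'=-pe^{pt+w}$, with $w'\in L^p(-\infty,0)$. So $w$ is decreasing and $w=w^*$. Finally, $M'=G(M)$ makes $M$ a translate of $m_0$, and $w=V_\lambda+{\rm const}$.
\end{proof}

\section{Stability up to the threshold}\label{sec4}

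\begin{thm}{\bf (Sharp stability)}\label{stability}
Let $p\geq n\geq2$ and $0<\gamma_0\leq\gamma\leq\gamma_*$. There is $c=c(n,p,\gamma_0)>0$ such that, for all $u\in X$,
\[
\cD(u)\geq c\,(\gamma_*-\gamma)\,d(u)^2,
\]
and, if $p>n$,
\[
\cD(u)\geq c\min\{d(u)^2,d(u)^4\}.
\]
Conversely, for small $s>0$ there are $u_s\in X$ with $d(u_s)\asymp s$ and $\cD(u_s)\leq C\big((\gamma_*-\gamma)s^2+s^4\big)$.
\end{thm}

\begin{proof}
The last assertion is Lemma \ref{test}. For the others, Lemma \ref{dense} lets us assume that $u$ is a function in $C_c^\infty(\cC)$ plus a constant, with $\int e^u\dd\mu=1$. We use the notation of Lemma \ref{identity} and write $y=m^{q-1}$, $G=G(m(t))=py^{p-1}(1-y)$, and
\[
\cS=\cK+\cT=\cD+\cE,\qquad\cA_r=\int_\cC|Dw|^{p-r}|\nabla_\theta w|^r\quad(r=2,4).
\]
By (\ref{rem}) and (\ref{point}), $(\gamma_*-\gamma)\cA_2\leq C\cD$, and $\cA_4\leq C\cD$ if $p>n$. In view of (\ref{id}), it suffices to prove
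\begin{equation}\label{goal}
\cS\leq C(\cD+\cA_2),\qquad\hbox{and}\qquad\cS\leq C(\cD+\cA_4^{1/2})\quad\hbox{if }p>n.
\end{equation}

We record three facts. First, $\zeta_m$ depends only on $t$, so (\ref{breg}) gives $\int|Dv|^p\leq C\cK$. Second, on any slab $Q$ of length $1$, the Moser-Trudinger inequality implies
\begin{equation}\label{mt}
\log\int_Qe^{|z|}\leq C\Big(1+\int_Q|Dz|^p\Big)\qquad\hbox{when }\int_Qz=0 .
\end{equation}
Third, Young's inequality $jz\leq(j\log j-j+1)+e^z-1$ gives, for any bounded function $z(t)$,
\begin{equation}\label{young}
\int_\R z\,m'\dd t\leq\cT+\int_\R(e^z-1)G\dd t .
\end{equation}
The choice $z=-1$ shows that $\int G\dd t\leq2(1+\cT)$.

\smallskip
{\bf Step 1: a priori bounds.} If $p>n$, Morrey's inequality on slabs gives $\cE\leq\sup|v|\leq C\cK^{1/p}$. Hence
\begin{equation}\label{ap1}
\cS\leq C(1+\cD)\qquad\hbox{if }p>n.
\end{equation}
For general $p\geq n$, cut a slab $Q$ into $L$ equal slabs, stretch each to length $1$, and apply (\ref{mt}) to $2v$. Recall that $v$ has mean zero on every section. We find
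\[
\log\int_Qe^{2v}\leq C\Big(1+L^{1-p}\int_Q|v_t|^p+L\int_Q|\nabla_\theta v|^p\Big).
\]
Fixing $L$ large, we conclude that $\Theta:=\sup_Q\log\int_Qe^{2v}$ is at most $\cK+C(1+\cA_2)$.

By Jensen's inequality, $e^{2g}\leq\int e^{2v}\dd\sigma$. The function $G$ is unimodal and at most $p$, so $\sum_{l\in\mathbb Z}\sup_{[l,l+1]}G\leq\int G\dd t+2p$. Consequently $\int e^{2g-\Theta}G\dd t\leq\int G\dd t+2p$. Now (\ref{young}) with $z=2g-\Theta$ gives $2\cE\leq\cT+\Theta+2p$. Since $\cS=\cD+\cE$,
\begin{equation}\label{ap2}
\cS\leq C(1+\cD+\cA_2).
\end{equation}
By (\ref{ap1}) and (\ref{ap2}), each inequality in (\ref{goal}) holds when the sum on its right side is at least $1$. In the remaining case $\cS\leq C$, which we assume from now on.

\smallskip
{\bf Step 2: bounded energy.} For every $\delta>0$,
\[
e^{2g}-1\leq\int(e^{2v}-1-2v)\dd\sigma\leq\int\big(C_\delta v^2+\delta|v|^pe^{3|v|}\big)\dd\sigma .
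\]
By the Cauchy-Schwarz and Sobolev inequalities and (\ref{mt}), on every slab
\[
\int_Q|v|^pe^{3|v|}\leq\|v\|_{L^{2p}(Q)}^p\Big(\int_Qe^{6|v|}\Big)^{1/2}\leq C\int_Q|Dv|^p .
\]
We sum over the slabs, fix $\delta$ small, and use the Poincar\'e inequality on the sphere. Then (\ref{young}) with $z=2g$ yields
\[
2\cE\leq\cT+\tfrac12\cK+C\int_\cC G|\nabla_\theta w|^2 .
\]
Let $0<\delta_1\leq1$. Where $|Dw|\leq\delta_1y$, (\ref{breg}) gives $G|\nabla_\theta w|^2\leq C\delta_1^2y^p\leq C\delta_1^2\,\Gamma(Dw,m)$. For small $\delta_1$, this region therefore contributes at most $\frac12\cK$. With $\Omega=\{|Dw|>\delta_1y\}$, we arrive at
\begin{equation}\label{last}
\cS\leq2\cD+C\int_\Omega G|\nabla_\theta w|^2 .
\end{equation}
On $\Omega$ we have $G\leq py^{p-2}\leq C|Dw|^{p-2}$. This proves the first inequality in (\ref{goal}).

For the second, $|Dw|^{4-p}\leq C|Dw|^py^{4-2p}$ on $\Omega$, and $|Dw|^p\leq C(\Gamma(Dw,m)+y^p)$. Hence
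\[
\int_\Omega G^2|Dw|^{4-p}\leq C\int_\cC(1-y)\big(\Gamma(Dw,m)+y^p\big)\leq C\Big(\cK+\int_\R G\dd t\Big)\leq C .
\]
By the Cauchy-Schwarz inequality, the integral in (\ref{last}) is at most $C\cA_4^{1/2}$. This proves (\ref{goal}) and the theorem.
\end{proof}

\end{document}
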